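\documentclass[prl,twocolumn,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\begin{document}

\title{Interconvertibility and the exact order of reducibility of
permutation symmetric $N$ qubit pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost every permutation symmetric pure state of $N\geq 3$
qubits is determined, among all pure and mixed states, by its $k$-party
reduced states if and only if $k\geq\lceil 2\sqrt{N+1}\,\rceil-2$. The same
order suffices for almost every member of {\em each} class of
interconvertible symmetric states, including the class of the GHZ state. In
a generic class, all members require an order between $\sqrt{2N}-O(1)$ and
$2\sqrt{N}+O(1)$. Both ends of this range occur: a single invertible local
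operation carries an open set of states from the upper end to the lower one.
The contrast between interconvertible states, known for three qubits from
the exceptional GHZ state, thus becomes stable under perturbation and grows
without bound with $N$. We also show that a state with $d$ distinct Majorana
spinors is always determined by its $d$-party reduced states.
\end{abstract}
\maketitle

The entanglement of multiparty pure states is commonly classified by
interconvertibility under stochastic local operations and classical
communication (SLOCC)~\cite{Dur}. For permutation symmetric states of $N$
qubits this classification is explicit. Two such states are interconvertible
exactly when they are related by $g\otimes\cdots\otimes g$ for an invertible
$2\times2$ matrix $g$~\cite{Mathonet}. We write $g\psi$ for the image of
$\psi$, normalized when necessary, and call the set of all $g\psi$ the
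{\em class} of $\psi$. The Majorana representation~\cite{Majorana} describes
$\psi$ by $N$ spinors, whose multiplicities sort the classes into
families~\cite{Bastin}.

How large must the parts of a system be if they are to determine the whole?
This question goes back to Linden, Popescu and Wootters~\cite{LPW,LW}.
Following Shi {\em et al.}~\cite{Shi}, we define the {\em determination
length} $L(\psi)$ as the least $k$ for which no other $N$-qubit state, pure
or mixed, has the same $k$-party reduced states (marginals) as $\psi$.
Only generalized GHZ states, up to local unitaries, have
$L=N$~\cite{Walck}, and about $N/2$ parties suffice for a generic state
without symmetry~\cite{Jones}. Symmetric states form a set of measure zero
and need a separate treatment. Two-party marginals determine the Dicke
states~\cite{ChenExc} and the W class~\cite{Rana}, and $(N-1)$-party
marginals determine the states with two distinct spinors~\cite{USR2}. Parent
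Hamiltonians have been built from the kernels of marginals~\cite{Sanz}, but
for a generic symmetric state this takes more than $N/2$ parties. Uniqueness
of symmetric extensions has also been explored by semidefinite
programming~\cite{Aloy}. To our knowledge, no bound of order less than $N$
has been proved for generic symmetric states.

How much can $L$ vary among interconvertible states? Usha Devi, Sudha and
Rajagopal~\cite{USR} showed that it does vary. For three qubits, all states
with two distinct spinors have $L=2$, whereas the class with three distinct
spinors contains both the GHZ state, with $L=3$, and a superposition of the
W state and its obverse, with $L=2$. A similar example appears in
Ref.~\cite{Shi}. In this Letter we address both questions for every
$N\geq3$. Put
\begin{eqnarray}
\kappa_N&=&\min\{k:\lfloor (k+2)^2/4\rfloor>N\}\nonumber\\
&=&\lceil 2\sqrt{N+1}\,\rceil-2,\label{kappa}\\
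\lambda_N&=&\min\{k: k(k+1)/2\geq N\},\label{lambda}
\end{eqnarray}
so that $\lambda_N=\sqrt{2N}+O(1)$. For states, the words ``open'' and
``almost every'' refer to the manifold of symmetric pure states, of real
dimension $2N$, with its unitarily invariant measure. We prove four
statements.

\smallskip
\noindent{\bf (A)} {\em For every symmetric $\psi$, one has
$L(g\psi)\leq\kappa_N$ for all $g$ outside the zero set of a nonzero
polynomial in the real and imaginary parts of the entries of $g$.}

\smallskip
\noindent{\bf (B)} {\em Almost every symmetric state is determined by its
$k$-party marginals if and only if $k\geq\kappa_N$. For smaller $k$,
determination fails on a nonempty open set.}

\smallskip
\noindent{\bf (C)} {\em For almost every symmetric $\psi$,}
\begin{equation}
\label{window}
\lambda_N-1\leq L(g\psi)\leq\kappa_N+2\quad\mbox{\em for all }g,
\end{equation}
{\em and $L(g\psi)\leq\lambda_N$ for some $g$. Moreover, there are a
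nonempty open set $U$ and a single matrix $g$ such that}
\begin{equation}
\label{contrast}
L(\psi)=\kappa_N,\quad L(g\psi)\leq\lambda_N
\quad\mbox{\em for all }\psi\in U.
\end{equation}

\noindent{\bf (D)} {\em Every symmetric state with $d$ distinct Majorana
spinors has $L\leq d$. This bound is attained whenever $d$ divides $N$.}

\smallskip
\noindent The central results are (A) and (B). After some preparation we
begin with (D), which shows the method in its simplest form.

\medskip
\noindent{\em Majorana representation and few-body operators:}
Let $\ket{i}$, $0\leq i\leq N$, be the Dicke state with $i$ excitations. We
identify the symmetric subspace with the space $\cH_N$ of homogeneous
polynomials of degree $N$ in $x,y$ through
\begin{equation}
\ket{i}\ \longleftrightarrow\ \frac{x^{N-i}y^i}{\sqrt{(N-i)!\,i!}}.
\end{equation}
The linear factors of a polynomial are the Majorana spinors of the state,
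and $g$ acts by a linear substitution of the variables. Multiplications by
$x$ and $y$ are bosonic creation operators, with adjoints $\partial_x$ and
$\partial_y$.

Let $\cD_{a,b}$ be the space, of dimension $(a+1)(b+1)$, spanned by the
differential operators
\begin{equation}
x^{a-u}y^u\,\partial_x^{b-v}\partial_y^v,\qquad
0\leq u\leq a,\quad 0\leq v\leq b.
\end{equation}
Its elements map $\cH_N$ to $\cH_{N+a-b}$. A linear substitution mixes $x$
with $y$ and $\partial_x$ with $\partial_y$, so
$g\,\cD_{a,b}\,g^{-1}=\cD_{a,b}$. All kernels below are taken in $\cH_N$.
For $b\leq N$ we have
\begin{equation}
\label{ker}
0\neq A\in\cD_{a,b}\quad\Longrightarrow\quad\dim\ker A\leq b.
\end{equation}
To see this, write $A=\sigma(x,y;\partial_x,\partial_y)$ with the
derivatives on the right. Then $A(\alpha x+\beta y)^N$ is a nonzero multiple
of $\sigma(x,y;\alpha,\beta)(\alpha x+\beta y)^{N-b}$, so $A$ does not
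vanish on $\cH_N$. On setting $x=1$, the action of $\partial_x$ on $\cH_M$
becomes $M-y\,d/dy$. Hence $Af=0$ becomes a nontrivial linear ordinary
differential equation of order at most $b$, which has at most $b$
independent polynomial solutions.

For $k\leq N$, let $\cO_k$ be the space of operators on $k$ of the qubits,
compressed to $\cH_N$. Let $R_k$ denote the partial trace over $N-k$ qubits.
An operator $X$ on $\cH_N$ has $R_k(X)=0$ exactly when ${\rm Tr}(XO)=0$ for
all $O\in\cO_k$. The spaces $\cO_k$ increase with $k$, and second
quantization identifies $\cO_k$ with the restriction of $\cD_{k,k}$ to
$\cH_N$. By normal ordering, any product of $j\leq k$ creation operators and
$j$ annihilation operators lies in $\cO_k$. In particular,
\begin{equation}
\label{square}
A\in\cD_{a,b},\ \ a+b\leq k\quad\Longrightarrow\quad A^\dagger A\in\cO_k.
\end{equation}

We shall also need the matrices of these operators. Put $J=y\partial_x$ and
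$\hat n=y\partial_y$, so that $\hat n\ket{i}=i\ket{i}$. For $i$ and $i+s$ in
$\{0,\ldots,N\}$, let $w_s(i)>0$ be the matrix element from $\ket{i}$ to
$\ket{i+s}$ of $J^s$ if $s\geq0$, and of $(J^\dagger)^{|s|}$ if $s<0$. Thus
$w_0=1$. Then $\cO_k$ consists precisely of the operators
\begin{equation}
\label{band}
O\ket{i}=\sum_{s=-k}^{k}w_s(i)\,P_s(i)\,\ket{i+s},
\end{equation}
where $P_s$ is any complex polynomial of degree at most $k-|s|$, and terms
out of range are omitted. Indeed, $J^s\hat n^l$ and
$(J^\dagger)^s\hat n^l$ lie in $\cO_k$ when $s+l\leq k$. The matrix
(\ref{band}) records $P_s$ at $N+1-|s|$ points and so determines it. These
operators therefore span a space of dimension $(k+1)^2=\dim\cD_{k,k}$, which
must be all of $\cO_k$.

\medskip
\noindent{\em Two tests of reducibility:}
We use the familiar relation between marginals and ground
states~\cite{Erdahl,ChenGS,Karuvade} in two forms, for $2\leq k\leq N$.

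{\em Test 1. If $H\in\cO_k$ is positive semidefinite and $H\psi=0$, then
every $N$-qubit state $\rho$ with the $k$-party marginals of $\psi$ is
supported on $\ker H$.}

The two-party marginals of $\rho$ give every transposition of qubits the
expectation value $1$, so $\rho$ is supported on $\cH_N$. Then
${\rm Tr}(\rho H)=\bra{\psi}H\ket{\psi}=0$, which proves the claim.

{\em Test 2. The states $\psi$ that are annihilated by no nonzero positive
semidefinite $H\in\cO_k$ form an open set, and each of them has
$L(\psi)>k$.}

The complement is closed because the positive elements of $\cO_k$ with unit
trace form a compact set. Let $C$ be the convex set of $k$-party marginals
of density matrices on $\cH_N$. If the marginal of $\psi$ were on the
relative boundary of $C$, a supporting hyperplane would give a nonscalar
Hermitian element of $\cO_k$ having $\psi$ as a ground state. Subtracting
the ground energy would give an $H$ of the excluded kind. The marginal is
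therefore in the relative interior of $C$, and equals
$R_k[(1-t)\rho+tI/(N+1)]$ for some density matrix $\rho$ on $\cH_N$ and some
$0<t\leq1$. The state in brackets has rank $N+1$, so it differs from $\psi$.

\medskip
\noindent{\em Reducibility of pure symmetric states -- (i) the families with
$d$ distinct spinors:}
Let $\psi$ correspond to $f=\ell_1^{n_1}\cdots\ell_d^{n_d}$, with pairwise
nonproportional linear forms $\ell_j$. For $d=1$ it is a product state and
$L=1$. For $d\geq2$, both partial derivatives of $f$ are divisible by
$h=\prod_j\ell_j^{n_j-1}$, which has degree $N-d$. Hence
\begin{equation}
A=\frac{\partial_xf}{h}\,\partial_y-\frac{\partial_yf}{h}\,\partial_x
\end{equation}
is a nonzero element of $\cD_{d-1,1}$ with $Af=0$. By (\ref{ker}), its
kernel is spanned by $\psi$. Test 1, applied to $A^\dagger A\in\cO_d$, gives
$L(\psi)\leq d$.

If $d\geq 2$ divides $N$, take $f=(x^d-y^d)^{N/d}$. This is a superposition
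of at least two Dicke states, whose excitation numbers are multiples of $d$.
By (\ref{band}), no element of $\cO_{d-1}$ distinguishes it from the
corresponding incoherent mixture. Thus $L=d$, and (D) is proved. In
particular, two-party marginals determine all states with two distinct
spinors, for any $N$.

\medskip
\noindent{\em (ii) States in an arbitrary SLOCC class:}
We prove (A) in two steps. An annihilating operator first confines every
compatible state to a small subspace. We then show that, after a generic
local operation, the marginals distinguish all states on that subspace. The
first step is a rank count of the kind behind the Hamming bound for
permutation invariant codes, whose distance is now known to be
$O(\sqrt N)$~\cite{Barg,ZhangChen}. The passage from $A$ to $A^\dagger A$
adapts the squaring argument of Ref.~\cite{ChenExc}. Operators having a
given state as an eigenvector have also been used for SLOCC
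classification~\cite{Petrovich}.

Fix any symmetric $\psi$ and set
\begin{equation}
k=\kappa_N,\quad a=\lceil k/2\rceil-1,\quad b=\lfloor k/2\rfloor+1.
\end{equation}
Then $a+b=k$, $2\leq b\leq k\leq N$ and
$(a+2)b=\lfloor(k+2)^2/4\rfloor$. By (\ref{kappa}),
\begin{equation}
\dim\cD_{a,b}-\dim\cH_{N+a-b}=(a+2)b-N>0.
\end{equation}
So there is a nonzero $A\in\cD_{a,b}$ with $A\psi=0$. Its kernel $K$ has
dimension $r\leq b\leq k$. For every $g$, the operator $gAg^{-1}$ lies in
$\cD_{a,b}$ and has kernel $gK$. By (\ref{square}) and Test 1, any state
with the $k$-party marginals of $g\psi$ is supported on $gK$.

Choose a basis $f_0,\ldots,f_{r-1}$ of $K$. Let $G(g)$ be the
Hilbert--Schmidt Gram determinant of the $r^2$ operators
\begin{equation}
R_k\big(\ket{gf_j}\bra{gf_l}\big),\qquad 0\leq j,l<r,
\end{equation}
with the vectors left unnormalized. It is a polynomial in the real and
imaginary parts of the entries of $g$. It is nonzero exactly when $R_k$ is
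injective on the operators supported on $gK$, and in that case
$L(g\psi)\leq k$. It remains to find one $g$ with $G(g)\neq0$.

First, $R_k$ is injective on the operators
$X=\sum_{j,l<r}X_{jl}\ket{j}\bra{l}$. For if $R_k(X)=0$, then (\ref{band})
gives, for each $|s|<r$,
\begin{equation}
\sum_jX_{j,j+s}\,w_s(j)\,P(j)=0
\end{equation}
for all $P$ of degree at most $k-|s|$. The sum has only $r-|s|$ terms, so
interpolation isolates each of them and $X=0$.

Next, the polynomials $f_j(1,y)$ are linearly independent, so their
Wronskian is nonzero at some point $y_0$. Let $g_0$ be the substitution
$y\mapsto y+y_0x$. The Wronskian of $g_0K$ is then nonzero at $y=0$. This
says that $g_0K$ has a basis of the form
\begin{equation}
\ket{f'_j}=\ket{j}+\sum_{i\geq r}c_{ji}\ket{i},\qquad 0\leq j<r.
\end{equation}
The local operation $S_\epsilon={\rm diag}(1,\epsilon)$, $\epsilon>0$, acts
as $\ket{i}\mapsto\epsilon^i\ket{i}$. Therefore
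$\epsilon^{-j}S_\epsilon\ket{f'_j}\to\ket{j}$ as $\epsilon\to0$. Since linear
independence is an open condition, $G(S_\epsilon g_0)\neq0$ for small
$\epsilon$. This proves (A).

The set $B=\{\psi:L(\psi)>\kappa_N\}$ is semialgebraic by the
Tarski--Seidenberg theorem~\cite{BCR}, and hence measurable. By (A), for
each $\psi$ the matrices $g$ with $g\psi\in B$ have Lebesgue measure zero.
Fubini's theorem shows that $g^{-1}B$ has measure zero for some $g$. Since
$g$ acts as a diffeomorphism, $B$ has measure zero too. This is the ``if''
part of (B). Being semialgebraic and of measure zero, $B$ is also nowhere
dense.

\medskip
\noindent{\em A special state of $N$ qubits:}
We now show that $k=\kappa_N-1$ fails on an open set. For $N=3$ we have
$k=1$, and no entangled state is determined by its one-party marginals. Let
$N\geq4$, so that $k\geq2$, and put
\begin{equation}
p=\lfloor k/2\rfloor+1,\qquad q=\lceil k/2\rceil+1.
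\end{equation}
These integers satisfy $q\geq p\geq2$, $2p>k$ and $k-p=q-2$. Also
$pq=\lfloor(k+2)^2/4\rfloor\leq N$, by (\ref{kappa}). Consider the
unnormalized state
\begin{equation}
\label{chi}
\ket{\chi}=\sum_{j=0}^{q}c_j\,\ket{jp},
\end{equation}
whose real, nonzero coefficients are fixed by $c_0=1$ and
\begin{equation}
\label{rec}
c_j\,c_{j+1}\,w_p(jp)=(-1)^j\binom{q-1}{j},\qquad 0\leq j<q.
\end{equation}
Equally spaced Dicke states and binomial identities are the ingredients of
Ouyang's codes~\cite{Ouyang}, where the spacing is large enough to hide all
coherences. Here the spacing is only about $k/2$, and the signs in
(\ref{rec}) make the visible coherences cancel.

Suppose that $H\in\cO_k$ is positive semidefinite and $H\chi=0$. Write $H$
in the form (\ref{band}). Since $2p>k$, only $s=0$ and $s=\pm p$ contribute
to $\bra{\chi}H\ket{\chi}$. The contribution of $s=p$ is
\begin{equation}
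\sum_{j=0}^{q-1}(-1)^j\binom{q-1}{j}P_p(jp)=0,
\end{equation}
because it is a finite difference of order $q-1$ of a polynomial of degree
at most $q-2$. The contribution of $s=-p$ is its complex conjugate. We are
left with $\sum_jc_j^2P_0(jp)=0$. As $P_0(i)=\bra{i}H\ket{i}\geq0$ for
$i=0,\ldots,N$, it follows that $P_0(jp)=0$ for $0\leq j\leq q$.

Now take the $2q+1$ integers $z_0<z_1<\cdots<z_{2q}\leq N$ given by
$z_{2j}=jp$ and $z_{2j+1}=jp+1$. Since $\deg P_0\leq k<2q$, the divided
difference of order $2q$ vanishes:
\begin{equation}
\sum_{l=0}^{2q}\frac{P_0(z_l)}{\prod_{l'\neq l}(z_l-z_{l'})}=0.
\end{equation}
The terms with even $l$ are zero. Those with odd $l$ have nonnegative
numerators and negative denominators, so they are zero as well. Thus $P_0$
has $2q+1$ roots and vanishes identically. Then ${\rm Tr}\,H=0$, and $H=0$.

By Test 2, all symmetric states in a neighborhood of $\chi$ have
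$L\geq\kappa_N$. This completes the proof of (B).

\medskip
\noindent{\em Contrasting members of a generic class:}
We next find, in almost every class, members for which a much lower order
suffices. Put $k=\lambda_N$, so that $2\leq k\leq N$. For $1\leq s\leq k$,
let $T_s$ denote an operator of the form (\ref{band}) in which only $P_s$
may be nonzero. Call $\psi$ {\em regular} if the linear map
\begin{equation}
\label{regular}
(E,T_1,\ldots,T_k)\ \longmapsto\ \Big(\sum_{s=1}^kT_s-E\Big)\psi,
\qquad E\in\mathbb{C},
\end{equation}
is onto $\cH_N$. This requires $\langle0\ket{\psi}\neq0$.

Regularity fails only where all maximal minors of (\ref{regular}) vanish.
The regular states therefore form a dense open set of full measure, provided
that one exists. To construct one, set $t_0=0$ and $t_{j+1}=t_j+k-j$ for
$0\leq j<k$. Then $t_k=k(k+1)/2\geq N$. Let
$\psi=\sum_{t_j\leq N}\ket{t_j}$. The choice of $E$ gives component $0$ of
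(\ref{regular}) any desired value. Each $i\in\{1,\ldots,N\}$ has a unique
expression $i=t_j+s$ with $1\leq s\leq k-j$. Component $i$ equals
$w_s(t_j)P_s(t_j)$ plus terms involving only $E$ and polynomials $P_{s'}$
with $s'>s$. A given $s$ occurs for at most $k-s+1$ values of $j$, which is
the number of coefficients of $P_s$. Choosing $P_k,P_{k-1},\ldots,P_1$ in
turn by interpolation produces any desired vector.

Now let $\psi$ range over a compact set of normalized regular states, and
consider the equation
\begin{equation}
\label{pert}
\Big[\sum_{s=1}^k\big(T_s+\epsilon^{2s}T_s^\dagger\big)-E\Big]\psi
=-\hat n\psi .
\end{equation}
Its left side is a real linear map $M$ of the unknowns
$(E,T_1,\ldots,T_k)$. This map depends continuously on $(\psi,\epsilon)$ and
is onto at $\epsilon=0$. The right inverse $M^T(MM^T)^{-1}$ therefore
provides solutions for all small $\epsilon$, bounded uniformly in $\psi$ and
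$\epsilon$. With such a solution define the Hermitian operator
\begin{equation}
H=\hat n+\sum_{s=1}^k\epsilon^s\,(T_s+T_s^\dagger)\ \in\ \cO_k .
\end{equation}
We have $S_\epsilon^{-1}T_sS_\epsilon=\epsilon^{-s}T_s$ and
$S_\epsilon^{-1}T_s^\dagger S_\epsilon=\epsilon^{s}T_s^\dagger$. Hence
(\ref{pert}) says that $HS_\epsilon\psi=ES_\epsilon\psi$, and in particular
$E$ is real. Component $0$ of (\ref{pert}) gives $E=O(\epsilon^2)$. Since
$H=\hat n+O(\epsilon)$, the ordered eigenvalues of $H$ are within
$O(\epsilon)$ of $0,1,\ldots,N$. For small $\epsilon$, therefore, $E$ is the
lowest eigenvalue and is simple. Test 1 applied to $H-E$ yields
\begin{equation}
\label{low}
L(S_\epsilon\psi)\leq\lambda_N,
\end{equation}
with one value of $\epsilon$ serving for the whole compact set.

In particular, the class of almost every state has a member with
$L\leq\lambda_N$. To obtain (\ref{contrast}), start from the neighborhood of
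$\chi$ on which $L\geq\kappa_N$, or from the entangled states if $N=3$.
Remove the closure of $B$ and the nonregular states, both of which are
closed and nowhere dense. Let $U$ be a small open ball whose closure lies in
what remains. Then $L=\kappa_N$ on $U$, and (\ref{low}) holds throughout $U$
for a single $\epsilon$.

\medskip
\noindent{\em Bounds for the whole of a generic class:}
It remains to prove (\ref{window}). The lower bound is a parameter count in
the manner of Ref.~\cite{LW}. Semialgebraic maps do not increase dimension,
and injective ones preserve it~\cite{BCR}. Let $k=\lambda_N-2$; there is
nothing to prove if $k=0$. The map $R_k$ is injective on the semialgebraic
set $V=\{\psi:L(\psi)\leq k\}$. Its values are Hermitian matrices of size
$k+1$ and unit trace, so $\dim V\leq(k+1)^2-1$. The set $V$ is invariant
under unitary $g$. By the polar decomposition, passing to all $g$ adds at
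most three real parameters, those of a positive matrix of unit determinant.
The union of the classes that meet $V$ thus has dimension at most
\begin{equation}
(\lambda_N-1)^2+2\leq 2N-(\lambda_N-1)<2N,
\end{equation}
where we used $\lambda_N(\lambda_N-1)\leq2N-2$. This union has measure zero,
as required.

For the upper bound put $m=\lceil\sqrt{N+1}\,\rceil-1$, so that
$m^2+2m\geq N$ and $2m+1\leq\kappa_N+2$. We may assume $2m+1\leq N$, since
$L\leq N$ always. Consider the condition
\begin{equation}
\label{onto}
\{O\psi:\ O\in\cO_m\}=\cH_N .
\end{equation}
As $g\,\cO_m\,g^{-1}=\cO_m$, it holds for all members of a class or for
none. We show that it holds almost everywhere and implies
$L(\psi)\leq2m+1$.

This is again a rank condition, so one example establishes the first claim.
Set $\tau_0=m$ and $\tau_{j+1}=\min\{\tau_j+2(m-j),N\}$, stopping at the
first term equal to $N$. This happens at an index $j\leq m$, because
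$m^2+2m\geq N$. Take $\psi=\sum_j\ket{\tau_j}$. Write each
$i\in\{0,\ldots,N\}$ as $\tau_j+s$, where $\tau_j$ is the nearest term, the
smaller one being chosen in a tie. The spacings ensure $|s|\leq m-j$, so a
given $s$ occurs for at most $m-|s|+1$ values of $j$. Component $i$ of
$O\psi$ equals $w_s(\tau_j)P_s(\tau_j)$ plus terms involving $P_{s'}$ with
$|s'|>|s|$ or with $s'=-s<0$. Interpolating in the order
$P_{-m},P_m,P_{-m+1},P_{m-1},\ldots,P_0$ produces any desired vector.

Now assume (\ref{onto}). Let $A_1,A_2,\ldots$ be a basis of the operators in
$\cD_{m+1,m}$ that annihilate $\psi$, and let $\phi$ lie in their common
kernel. If $O\in\cD_{m,m}$ annihilates $\psi$, then so does
$xO\in\cD_{m+1,m}$, and hence $O\phi=0$. The rule $\Phi(O\psi)=O\phi$
therefore defines a linear map $\Phi$ on all of $\cH_N$. Write
$v_i=x^{N-i}y^i=O_i\psi$. The operator $xO_{i+1}-yO_i$ annihilates $\psi$,
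and so it annihilates $\phi$. Thus $x\Phi(v_{i+1})=y\Phi(v_i)$, and by
induction
\begin{equation}
x^i\,\Phi(v_i)=y^i\,\Phi(v_0),\qquad 0\leq i\leq N.
\end{equation}
The case $i=N$ shows that $x^N$ divides $\Phi(v_0)$, so $\Phi(v_0)=cv_0$ for
a constant $c$. Then $\Phi(v_i)=cv_i$ for all $i$. Since $\cO_m$ contains
the identity, $\phi=\Phi(\psi)=c\psi$. The kernel of
$\sum_jA_j^\dagger A_j\in\cO_{2m+1}$ is therefore spanned by $\psi$, and
Test 1 gives $L(\psi)\leq2m+1$. This completes the proof of (C).

For $N=3$ we have $\kappa_3=2$, so the irreducible GHZ state of
Ref.~\cite{USR} belongs to the exceptional set of measure zero allowed by
(A). The contrast (\ref{contrast}), on the other hand, survives every
sufficiently small perturbation among symmetric pure states. The inequality
$\kappa_N>\lambda_N$ first holds at $N=6$, where an open set of states
requiring four-party marginals is converted into states determined by
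three-party marginals. For $N=100$ the two orders are $19$ and $14$, and for
$N=1000$ they are $62$ and $45$.

In conclusion, $\lceil2\sqrt{N+1}\,\rceil-2$ is exactly the least order of
marginals that determines almost every symmetric pure state of $N$ qubits,
and it suffices almost everywhere within each SLOCC class. In a generic
class, interconversion changes the determination length by a factor of at
most $\sqrt2+o(1)$, and this factor is reached asymptotically on open sets
of states. We have located the least length in a generic class only to
within one, as $\lambda_N-1$ or $\lambda_N$. The distribution of $L$ within
the range (\ref{window}) for a randomly chosen symmetric state also remains
open.

\begin{thebibliography}{99}
\bibitem{Dur} W. D\"ur, G. Vidal, and J. I. Cirac, Phys. Rev. A {\bf 62},
062314 (2000).
\bibitem{Mathonet} P. Mathonet, S. Krins, M. Godefroid, L. Lamata,
E. Solano, and T. Bastin, Phys. Rev. A {\bf 81}, 052315 (2010).
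\bibitem{Majorana} E. Majorana, Nuovo Cimento {\bf 9}, 43 (1932).
\bibitem{Bastin} T. Bastin, S. Krins, P. Mathonet, M. Godefroid, L. Lamata,
and E. Solano, Phys. Rev. Lett. {\bf 103}, 070503 (2009).
\bibitem{LPW} N. Linden, S. Popescu, and W. K. Wootters, Phys. Rev. Lett.
{\bf 89}, 207901 (2002).
\bibitem{LW} N. Linden and W. K. Wootters, Phys. Rev. Lett. {\bf 89},
277906 (2002).
\bibitem{Shi} F. Shi, L. Chen, G. Chiribella, and Q. Zhao,
arXiv:2401.03367.
\bibitem{Walck} S. N. Walck and D. W. Lyons, Phys. Rev. Lett. {\bf 100},
050501 (2008); Phys. Rev. A {\bf 79}, 032326 (2009).
\bibitem{Jones} N. S. Jones and N. Linden, Phys. Rev. A {\bf 71}, 012324
(2005).
\bibitem{ChenExc} J. Chen, Z. Ji, Z. Wei, and B. Zeng, Phys. Rev. A
{\bf 85}, 040303(R) (2012).
\bibitem{Rana} S. Rana and P. Parashar, arXiv:1110.4597.
\bibitem{USR2} A. R. Usha Devi, Sudha, and A. K. Rajagopal,
arXiv:1003.2450; arXiv:1103.3640.
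\bibitem{Sanz} M. Sanz, I. L. Egusquiza, R. Di Candia, H. Saberi,
L. Lamata, and E. Solano, arXiv:1504.07524; M. Sanz, D. Braak, E. Solano,
and I. L. Egusquiza, arXiv:1606.06621.
\bibitem{Aloy} A. Aloy, M. Fadel, and J. Tura, arXiv:2001.04440.
\bibitem{USR} A. R. Usha Devi, Sudha, and A. K. Rajagopal,
{\em Interconvertibility and irreducibility of permutation symmetric three
qubit pure states}, arXiv preprint (February 2010).
\bibitem{Erdahl} R. M. Erdahl, J. Math. Phys. {\bf 13}, 1608 (1972).
\bibitem{ChenGS} J. Chen, Z. Ji, B. Zeng, and D. L. Zhou, arXiv:1110.6583.
\bibitem{Karuvade} S. Karuvade, P. D. Johnson, F. Ticozzi, and L. Viola,
arXiv:1902.09481.
\bibitem{Barg} A. Barg, arXiv:2612.37222.
\bibitem{ZhangChen} Y.-X. Zhang and J.-L. Chen, arXiv:2612.00683.
\bibitem{Petrovich} F. Petrovich, R. Rossignoli, and M. Cerezo,
arXiv:2610.20988.
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, {\em Real Algebraic
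Geometry} (Springer, Berlin, 1998), Chap.~2.
\bibitem{Ouyang} Y. Ouyang, Phys. Rev. A {\bf 90}, 062317 (2014).
\end{thebibliography}
\end{document}
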